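\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\text{BR}}

\begin{document}

\title{Heavy QCD Axion at Belle II: Displaced Signals near the $\eta'$ Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy QCD axion produced in $B\to Ka$ can travel centimeters before it decays. The displaced $a\to\pi^+\pi^-\pi^0$ search proposed by Bertholet {\it et al.}\ reaches decay constants of about 10~TeV at Belle~II, but it fades as the axion mass approaches 0.9~GeV. We show that a displaced $a\to\pi^+\pi^-\gamma$ search collects 13--57 times more signal for masses of 0.80--0.92~GeV. We normalize the decay rates to $\eta$ and $\eta'$ data, and the efficiency and prompt background to a measured $B\to K\eta'$ sample. For a UV scale of 10~TeV, the projected reach is 12, 21 and 29~TeV at 0.80, 0.85 and 0.90~GeV. With the same inputs, the $3\pi$ search reaches 6.5 and 8~TeV at the first two masses and has no sensitivity at the third. For masses above the $\eta'$ we propose an inclusive search for four-pion vertices, for which a rougher estimate gives up to 30~TeV.
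\end{abstract}

\maketitle

\section{Introduction}
The Peccei--Quinn solution of the strong $C\!P$ problem predicts an axion $a$ that couples to gluons~\cite{PQ},
\begin{align}
\mathcal L=\mathcal L_{\rm SM}+\frac{\alpha_s}{8\pi}\frac{a}{f_a}G\widetilde G
+\frac12(\partial_\mu a)^2-\frac{m_a^2}{2}a^2 .
\label{eq:L}
\end{align}
If most of its mass comes from a sector other than QCD, then $m_a$ and $f_a$ are independent. A mass near 1~GeV with $f_a$ near 10~TeV is then allowed, and it eases the axion quality problem~\cite{models}.

Rare $B$ decays are a natural source of such axions. Aloni, Soreq and Williams estimated the hadronic decay rates and derived bounds from $B\to Ka$~\cite{Aloni}. Chakraborty {\it et al.}\ computed the two-loop production amplitude and projected that prompt searches at Belle~II will reach a few TeV in $f_a$~\cite{Chak}. Bertholet {\it et al.}\ then proposed a search for $a\to\pi^+\pi^-\pi^0$ at a displaced vertex (DV)~\cite{Bert}. They found sensitivity to $10^2\lesssim f_a\lesssim10^4$~GeV for $450\lesssim m_a\lesssim900$~MeV. Their study is the starting point of this one.

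Since then, the production amplitude and the flavor bounds have been revisited~\cite{Bauer,Bisht}, and the decay rates have been made independent of the quark-field basis~\cite{Ovch,Balkin}. Belle has searched for $a\to\gamma\gamma$ in $B$ decays~\cite{Bellegg}, and Belle~II for displaced two-body decays~\cite{BelleLLP}. NA62 has searched for $\pi^+\pi^-\gamma$ and $\eta\pi^+\pi^-$ behind a beam dump~\cite{NA62}. LHC searches using displaced $\pi^+\pi^-\gamma$ vertices or narrow jets have also been proposed~\cite{LHC}. To our knowledge, no $B$-factory projection for Eq.~\eqref{eq:L} near 1~GeV goes substantially beyond Refs.~\cite{Chak,Bert}.

In this paper we extend the displaced search toward and beyond the $\eta'$ mass. An axion in this region decays much like an $\eta'$, for which $\pi^+\pi^-\gamma$ is 80 times more frequent than $\pi^+\pi^-\pi^0$. The same resemblance lets us take the efficiency and the prompt background from Belle~II data on $B\to K\eta'$. Our main result is the $\pi^+\pi^-\gamma$ projection in Table~\ref{tab:reach}. We also estimate the reach of an inclusive search for $a\to\eta\pi^+\pi^-$ with four charged tracks. All numbers follow from the formulas below, and no simulation is used.

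\section{Summary of axion production in $B$ decays}
We use the normalization of Ref.~\cite{Bert},
\begin{align}
\BR(B^+\to K^+a)=\kappa\times10^{-6}\left(\frac{1~\text{TeV}}{f_a}\right)^{2},
\label{eq:prod}
\end{align}
where $\kappa=0.2$ for a UV scale of 1~TeV and $\kappa=1$ for 10~TeV. These values assume favorable UV matching coefficients. Setting those coefficients to zero gives 0.11 and 0.76~\cite{Chak}. An integrated luminosity of $50~\text{ab}^{-1}$ corresponds to $5\times10^{10}$ $B\bar B$ pairs, and hence to $5\times10^{10}$ charged $B$ mesons.

The Wilson coefficient cancels in the ratio of the inclusive and exclusive rates~\cite{Chak},
\begin{align}
\frac{\Gamma(b\to sa)}{\Gamma(B\to Ka)}
=\frac{m_b^3\,(1-m_a^2/m_b^2)^2\,(1-0.87\alpha_s)}
{m_B^2\,p\,(1-m_K^2/m_B^2)^2\,f_0^2}\simeq10 .
\label{eq:incl}
\end{align}
Here $p$ is the axion momentum in $B\to Ka$, and $f_0=0.330/(1-m_a^2/37.5~\text{GeV}^2)$. We use $m_b=4.78$~GeV and $\alpha_s=0.22$. The QCD correction, taken at $m_a=0$, is that of top decay to a longitudinal $W$~\cite{JK}.

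\section{Axion Decays: Two-Track and Four-Track Vertices}
To first order in $1/f_a$, the amplitude for $a\to X$ is $\langle X|\frac{\alpha_s}{8\pi}G\widetilde G|0\rangle/f_a$. This expression involves no choice of quark basis. As a function of $m_a^2$ it has poles at the mesons $M=\eta,\eta'$. Each residue is the on-shell $M\to X$ amplitude times $A_M=\langle M|\frac{\alpha_s}{8\pi}G\widetilde G|0\rangle$. In the quark-flavor mixing scheme the two $A_M$ have the same sign, with magnitudes~\cite{FKS}
\begin{align}
A_\eta=0.011~\text{GeV}^3,\qquad A_{\eta'}=0.0285~\text{GeV}^3 .
\end{align}

We factor out a kinematic function $\Phi_X$ and keep only these two poles:
\begin{align}
\Gamma(a\to X)&=\frac{\Phi_X(m_a)}{f_a^2}
\bigg[\sum_{M=\eta,\eta'}\frac{A_M\,g_{MX}}{m_M^2-m_a^2}\bigg]^2,
\label{eq:pole}\\
g_{MX}&=\sqrt{\Gamma(M\to X)/\Phi_X(m_M)} .\nonumber
\end{align}
This is the mixing picture of Refs.~\cite{Aloni,Balkin} with each residue fixed by data. It becomes exact as a pole is approached and is a model away from the poles. The relative sign is that of the nonstrange components of the two mesons, and we neglect relative strong phases. The $\pi^0$ pole, evaluated for $3\pi$ at the center of the Dalitz plot, is a few percent of the $\eta$ term and is dropped. For $\eta\pi\pi$ and $\omega\gamma$ we keep only the $\eta'$ term.

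The measured inputs~\cite{PDG} are as follows. The $\eta$ has a width of 1.31~keV, with branching fractions of 39.4, 32.6, 23.0 and 4.28\% to $\gamma\gamma$, $3\pi^0$, $\pi^+\pi^-\pi^0$ and $\pi^+\pi^-\gamma$. The $\eta'$ has a width of 188~keV, with 2.31, 0.250, 0.361 and 29.5\% to the same states. Its fractions to $\eta\pi^+\pi^-$, $\eta\pi^0\pi^0$ and $\omega\gamma$ are 42.5, 22.4 and 2.52\%.

With $Q$ the energy release, we take
\begin{align}
\Phi_{\gamma\gamma}&=m^3, & \Phi_{\omega\gamma}&=(m-m_\omega^2/m)^3,\nonumber\\
\Phi_{3\pi}&=Q^2m^{-3/2}, & \Phi_{\eta\pi\pi}&=Q^2m^{-3/2}F^2 .
\end{align}
The factor $Q^2m^{-3/2}$ follows three-body phase space to about 10\% in our range. The function $F=m^4+m_\eta^4+2m_\pi^4-\bar s^2-2\bar t^{\,2}$ is the dominant four-derivative term of the $\eta'\to\eta\pi\pi$ amplitude~\cite{EMS}. We evaluate it at $2\bar s=4m_\pi^2+(m-m_\eta)^2$ and $2\bar t=m^2+m_\eta^2+2m_\pi^2-\bar s$. For the radiative mode we use a $\rho$ propagator times a linear polynomial in $s=m_{\pi\pi}^2$~\cite{Stoll},
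\begin{align}
\Phi_{\pi\pi\gamma}=\int_{4m_\pi^2}^{m^2}\!\frac{ds}{m^3}\,
\frac{(m^2-s)^3\,s\,\sigma^3\,(1+\beta s)^2}{(m_\rho^2-s)^2+m_\rho^2\Gamma_\rho^2},
\label{eq:ppg}
\end{align}
where $\sigma^2=1-4m_\pi^2/s$, $\beta=1.3~\text{GeV}^{-2}$, $m_\rho=775$~MeV and $\Gamma_\rho=149$~MeV.

The radiative mode provides a test of this description. In GeV units, Eq.~\eqref{eq:ppg} gives $7.9\times10^{-4}$ at $m_\eta$ and $1.24$ at $m_{\eta'}$. The two measured widths, which differ by a factor of 1000, then give $g_\eta/g_{\eta'}=1.26$. The mixing angle $\phi=39.3^\circ$~\cite{FKS} predicts $\cot\phi=1.22$.

\begin{table*}[t]
\caption{Axion width at $f_a=1$~TeV and branching fractions, from Eq.~\eqref{eq:pole}. $\Phi_{\pi\pi\gamma}$ is in GeV units. The length $\ell$ is defined in Eq.~\eqref{eq:ell}. The last three rows use the momentum $p=2.25$~GeV of inclusive production.}
\label{tab:widths}
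\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_a$ [GeV] & $\Phi_{\pi\pi\gamma}$ & $\Gamma_a$ [$\mu$eV] & $\BR(\pi^+\pi^-\pi^0)$ & $\BR(\pi^+\pi^-\gamma)$ & $\BR(\eta\pi^+\pi^-)$ & $\ell$ [cm]\\ \hline
0.50 & $2.4\times10^{-4}$ & 51 & 0.165 & 0.021 & -- & 1.58\\
0.60 & $2.5\times10^{-3}$ & 44 & 0.278 & 0.082 & -- & 1.52\\
0.80 & 0.103 & 34 & 0.027 & 0.524 & -- & 1.46\\
0.85 & 0.250 & 233 & 0.022 & 0.620 & 0.059 & 0.200\\
0.90 & 0.560 & $3.2\times10^3$ & 0.0095 & 0.442 & 0.278 & 0.0136\\
0.92 & 0.750 & $1.25\times10^4$ & 0.0067 & 0.382 & 0.341 & 0.00343\\
1.05 & 3.38 & $2.5\times10^4$ & 0.0010 & 0.174 & 0.537 & 0.00130\\
1.10 & 5.24 & $2.2\times10^4$ & 0.0006 & 0.134 & 0.571 & 0.00143\\
1.20 & 10.8 & $2.6\times10^4$ & 0.0002 & 0.083 & 0.614 & 0.00112\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:widths} lists the results. From 0.8~GeV upward, fewer than 3\% of axions decay to $\pi^+\pi^-\pi^0$. The largest mode is $\pi^+\pi^-\gamma$ at 0.80--0.92~GeV and $\eta\pi^+\pi^-$ above the $\eta'$.

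Between the poles, the two terms in Eq.~\eqref{eq:pole} have opposite signs. They cancel at 0.67, 0.71 and 0.74~GeV for $\gamma\gamma$, $\pi^+\pi^-\gamma$ and $\pi^+\pi^-\pi^0$, respectively. The neglected terms matter near these zeros, so we make no projection between 0.6 and 0.8~GeV.

\subsection{Displaced $B\to Ka(\pi^+\pi^-\gamma)$ signature}
The signal consists of a $K^\pm$ or $K_S$ from the $B$ decay, a $\pi^+\pi^-$ DV at transverse radius $r>1$~cm, and a photon. We start from the Belle~II selection for $B\to K\eta'(\pi^+\pi^-\gamma)$~\cite{etap}, which includes
\begin{align}
m_{\pi\pi}>0.51~\text{GeV},\qquad E_\gamma>0.25~\text{GeV}.
\label{eq:cuts1}
\end{align}
We move its 60-MeV mass window to $m_a$ and drop the requirement that the pions come from the interaction point.

We add two angular cuts. Let $\psi$ be the angle between the $\pi^+\pi^-\gamma$ momentum and the line from the production point to the DV. Let $\alpha$ be the angle between the $\pi^+\pi^-\gamma$ momentum and the $\pi^+\pi^-$ momentum. We require
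\begin{align}
\psi<\delta=15~\text{mrad},\qquad \alpha>3\delta .
\label{eq:cuts2}
\end{align}
The first is the usual pointing cut~\cite{BaBarLLP,BelleLLP}. Together, the two demand that the full candidate point back to its origin and that the pion pair alone fail to do so.

\subsubsection{Background}
In $3.87\times10^8$ $B\bar B$ pairs, Ref.~\cite{etap} finds 1694 $K^\pm\eta'$ events at 24\% purity and 471 $K_S\eta'$ events at 30\% purity in this mode. The prompt background in one mass window at full luminosity is therefore
\begin{align}
\left(1694\,\frac{76}{24}+471\,\frac{70}{30}\right)\frac{5\times10^{10}}{3.87\times10^8}=8.4\times10^5 .
\end{align}
We use this number at 0.80--0.92~GeV as well, although Eq.~\eqref{eq:cuts1} leaves less phase space there. Following Ref.~\cite{Bert}, we assume that the DV requirement reduces it by a factor of $10^5$. This leaves $N_B=8.4$ events before Eq.~\eqref{eq:cuts2}.

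The abundant sources of true DVs fail the selection on kinematic grounds. A $K_S$, a $\Lambda$ or a converting photon from the interaction point gives two tracks whose summed momentum lies along the flight line. Then $\psi=\alpha$, which contradicts Eq.~\eqref{eq:cuts2}. The decays $K^0\to\pi^+\pi^-\pi^0$ and $\pi^+\pi^-\gamma$ have $m_{\pi\pi}<m_K$ and fail Eq.~\eqref{eq:cuts1}. The mean transverse flight distance of a charm hadron is at most 0.82~mm, the value for a $D^\pm$ carrying the beam energy. It therefore reaches 1~cm with a probability below $10^{-5}$.

The remaining background pairs a fake or mismeasured vertex with an unrelated photon. We assume that the azimuth of this photon around the pair momentum is uniform relative to the azimuth of the flight line. The effect of Eq.~\eqref{eq:cuts2} can then be bounded without knowing anything else about the vertices.

In the plane of small angles, put the pair direction at the origin. The pointing cut selects a disk of radius $\delta$ whose center lies at distance $\alpha$. Seen from the origin, this disk covers an angle $2\arcsin(\delta/\alpha)$. The flight direction must fall in that sector, whatever its distance from the origin. The probability of passing is thus at most
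\begin{align}
\frac1\pi\arcsin\frac{\delta}{\alpha}\le\frac1\pi\arcsin\frac13=0.108 ,
\label{eq:azimuth}
\end{align}
which gives $N_B\le0.9$. The rejected azimuths form a sideband in which the assumption can be tested.

The factor $10^5$ was inferred from searches that used pointing cuts of their own, so Eq.~\eqref{eq:azimuth} may partly overlap with it. We therefore give results for both $N_B=0.9$ and $N_B=8.4$. Prompt $B\to K\eta'$ decays with a fake DV add about $N_B/3$ events at 958~MeV. Only their tail enters our highest mass window, and we neglect it.

\subsubsection{Efficiency}
The same sample fixes the prompt efficiency. With $\BR(B^+\to K^+\eta')=7.04\times10^{-5}$~\cite{PDG}, it is
\begin{align}
\frac{1694+471}{(3.87\times10^8)(7.04\times10^{-5})(0.295)}=0.269 .
\end{align}
This counts $K^\pm$ and $K_S$ events per charged-$B$ decay. It carries over to the axion because the ratio of neutral to charged branching fractions is nearly the same: $\tau_{B^0}/\tau_{B^+}=0.93$ for the axion and 0.94 for the $\eta'$.

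Next we correct for the change of mass and for the cut on $\alpha$. Let $x=1-s/m_a^2$, and let $c$ be the cosine of the photon's emission angle in the axion frame. For an axion of energy $E$ and momentum $p$ in the $B$ frame,
\begin{align}
E_\gamma=\frac x2(E+pc),\qquad
\tan\alpha=\frac{x\,m_a\sqrt{1-c^2}}{2p-x(p+Ec)} .
\end{align}
The variable $c$ is uniform, and $s$ is distributed as in Eq.~\eqref{eq:ppg}. We neglect the laboratory boost in this step. At $m_a=0.80$, 0.85, 0.90 and 0.92~GeV, the fractions passing Eq.~\eqref{eq:cuts1} and $\alpha>3\delta$ are 0.455, 0.525, 0.614 and 0.649. The fraction of $\eta'$ decays passing Eq.~\eqref{eq:cuts1} is 0.753. The ratios are $\xi=0.60$, 0.70, 0.82 and 0.86.

We assume a pointing resolution of 6~mrad per axis. This allows for a position error of $50~\mu$m at 1~cm and about 3~mrad from the photon measurement. The cut on $\psi$ then keeps 95\% of the signal, so the efficiency is
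\begin{align}
\epsilon=0.269\times0.95\times\xi .
\end{align}

For the dependence on the decay position we use the detector model of Ref.~\cite{Bert}. The relative efficiency $w(r)$ falls linearly from 1 at $r_0=1$~cm to 0 at $R=80$~cm. For a mean transverse decay length $\lambda$, and with $D=R-r_0$, the accepted fraction is
\begin{align}
P(\lambda)&=\int_{r_0}^{R}\frac{dr}{\lambda}\,e^{-r/\lambda}\,w(r)\nonumber\\
&=e^{-r_0/\lambda}\left[1-\frac{\lambda}{D}\left(1-e^{-D/\lambda}\right)\right].
\label{eq:P}
\end{align}
We replace the sine of the center-of-mass polar angle $\theta$ by its mean, $\pi/4$, so that
\begin{align}
\lambda=\frac{\pi}{4}\,\frac{p}{m_a\Gamma_a}\equiv\ell\left(\frac{f_a}{1~\text{TeV}}\right)^2 .
\label{eq:ell}
\end{align}

This replacement can be checked at $\lambda\gg R$, where the ends of the fiducial cylinder ($-40<z<120$~cm) matter most. There the full angular average replaces $4/\pi=1.27$ by $\langle(2y-y^2)/\sin\theta\rangle$, where $yR$ is the radius at which the axion leaves the cylinder. Including the beam boost, this average is 1.22. For $\lambda\ll r_0$ the replacement underestimates $P$, because $e^{-r_0/\lambda}$ is convex there.

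\subsubsection{Projected bounds}
Equations~\eqref{eq:prod} and \eqref{eq:ell} give the signal yield
\begin{align}
N_S=5\times10^4\,\kappa\,\epsilon\,\BR(a\to X)\;\ell\,h(\lambda),
\label{eq:NS}
\end{align}
where $h=P/\lambda$. In the variables $t=\ln\lambda$ and $u=\ln r$, the integrand of $h$ is $\exp(u-2t-e^{u-t})\,w(e^u)$, which is log-concave in $(t,u)$. By Pr\'ekopa's theorem on marginals~\cite{Prek}, $h$ is log-concave in $t$. The values of $f_a$ for which $N_S$ exceeds a threshold $N_*$ therefore form one interval. It is empty if the required $h$ exceeds the maximum, $h_{\max}\simeq0.36/r_0$.

For $N_*$ we use the median expected 95\% CL$_s$ limit of a Poisson counting experiment~\cite{Read}. This is 3.0 for $N_B<\ln2$, 4.2 for $N_B=0.9$ and 7.3 for $N_B=8.4$. As an example, take $m_a=0.90$~GeV and $\kappa=1$. Then $N_S=(63~\text{cm})\,h$, and $N_S\ge4.2$ requires $0.24\le\lambda\le11.7$~cm. This corresponds to $4.2\le f_a\le29$~TeV.

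\begin{table}[t]
\caption{Projected excluded ranges of $f_a$ in TeV with $50~\text{ab}^{-1}$. The $3\pi$ column is the search of Ref.~\cite{Bert}, evaluated with our widths. The last column takes no credit for Eq.~\eqref{eq:azimuth}.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\kappa$ & $m_a$ [GeV] & $\pi^+\pi^-\pi^0$ & \multicolumn{2}{c}{$\pi^+\pi^-\gamma$}\\
 & & & $N_B=0.9$ & $N_B=8.4$\\ \hline
1 & 0.50 & 0.26--11 & -- & --\\
  & 0.60 & 0.26--12 & -- & --\\
  & 0.80 & 0.32--6.5 & 0.27--12 & 0.28--11\\
  & 0.85 & 1.1--8.0 & 0.81--21 & 0.85--18\\
  & 0.90 & none & 4.2--29 & 4.7--22\\
  & 0.92 & none & 13--24 & none\\ \hline
0.2 & 0.80 & 0.37--3.7 & 0.30--7.9 & 0.31--6.7\\
  & 0.85 & 1.7--3.1 & 0.94--13 & 1.0--10\\
  & 0.90 & none & 7.1--11 & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:reach} gives the results. For the $3\pi$ search we use $\epsilon=0.22$ and $N_*=3$, as in Ref.~\cite{Bert}. Although our widths are obtained differently, we recover the range quoted there: of order $10^2$--$10^4$~GeV, ending near 900~MeV.

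At 0.80--0.92~GeV the $\pi^+\pi^-\gamma$ yield is 13--57 times the $3\pi$ yield. At 0.80 and 0.85~GeV, the new interval contains the old one for both values of $\kappa$ and both backgrounds. At 0.90~GeV the $3\pi$ search has no sensitivity, and the prompt searches of Ref.~\cite{Chak} stop at a few TeV.

The upper limits depend weakly on the hadronic normalization. For $\kappa=1$ and $N_B=0.9$, halving or doubling all widths moves the limit to 18 or 24~TeV at 0.85~GeV. At 0.90~GeV it stays at 28--29~TeV, because $P$ is near its maximum of 0.79.

The search does not have to wait for the full data set. The Belle sample and that of Ref.~\cite{etap} together contain $1.16\times10^9$ $B\bar B$ pairs, for which $N_B\le0.2$. For $\kappa=1$ and equal detector performance, they would cover 0.35--4.4~TeV at 0.80~GeV and 1.2--5.8~TeV at 0.85~GeV. These upper limits are about 70\% of what the $3\pi$ search attains with 43 times more data.

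\subsection{Inclusive displaced $a\to\eta\pi^+\pi^-$ signature}
Above the $\eta'$ mass the axion is too short-lived for the search just described. At 1.1~GeV and $\kappa=1$, Eq.~\eqref{eq:NS} allows at most about 30 axions from $B^\pm\to K^\pm a$ to decay beyond 1~cm, for any $f_a$. After branching fractions and efficiencies, too few remain.

The rate can be recovered by accepting any recoil system $X_s$, provided that the vertex is distinctive by itself. Inclusive searches for multi-track DVs at $B$ factories were advocated in Ref.~\cite{multi}. Here the chain $a\to\eta\pi^+\pi^-$, $\eta\to\pi^+\pi^-\pi^0$ supplies four charged pions. No kaon decay can do so, since $4m_\pi>m_K$.

We require exactly four pion tracks of zero total charge, from a vertex at $0.5<r<15$~cm and away from solid material. Two of them and a $\pi^0$ must form an $\eta$. The five-pion system must point to the interaction region and have a center-of-mass momentum of 1.8--2.8~GeV.

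\subsubsection{Background}
We have no measured sample for this background, so the following is only an order-of-magnitude estimate. We expect the main sources to be nuclear interactions in gas and $D^\pm$ decays.

About $1.3\times10^{11}$ hadrons above 1.8~GeV cross roughly $0.024~\text{g/cm}^2$ of gas in this volume. For an interaction length of $90~\text{g/cm}^2$, they produce $3.5\times10^7$ vertices.

The continuum also yields about $3.3\times10^{10}$ $D^\pm$ mesons~\cite{charm}. We take them to be isotropic, with momenta uniform up to the kinematic limit. The transverse momentum divided by its maximum, $v$, then has density $\arccos v$. The fraction decaying beyond 5~mm is
\begin{align}
\int_0^1dv\,\arccos v\;e^{-6.1/v}\simeq1.2\times10^{-4},
\end{align}
where $6.1=5~\text{mm}/0.82~\text{mm}$. The other charm hadrons are much shorter-lived and can be neglected.

Table~\ref{tab:bkg} lists the rejection factors that we assign, which leave about one event per mass window. Leakage through the material veto, accidental track crossings and misidentified $e^+e^-$ pairs are not included.

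\begin{table}[t]
\caption{Rough background estimate for the inclusive search. The reconstruction and event-shape factors follow from Ref.~\cite{etap}. The others are our assumptions.}
\label{tab:bkg}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Gas & $D^\pm$\\ \hline
Vertices & $3.5\times10^7$ & $4\times10^6$\\
Five pions with an $\eta$ candidate & 0.005 & 0.005\\
Reconstruction & 0.09 & 0.09\\
No further track & 1 & 0.2\\
Momentum window & 0.3 & 0.5\\
25-MeV mass window & 0.04 & 0.1\\
Pointing & 0.01 & 0.05\\
Event shape & 0.4 & 0.4\\ \hline
Events & 0.8 & 0.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Efficiency}
Reference~\cite{etap} finds 1345 $K^\pm\eta'(\eta\pi^+\pi^-)$ events with $\eta\to\gamma\gamma$, or 0.116 per $\eta'\to\eta\pi^+\pi^-$ decay. In its $K_S$ sample, the yields with $\eta\to\pi^+\pi^-\pi^0$ and $\eta\to\gamma\gamma$ are 55 and 358. Removing the 90\% kaon identification efficiency gives $0.116\times(55/358)/0.9=0.020$, which includes the $\eta$ branching fraction.

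By Eq.~\eqref{eq:incl}, charged and neutral $B$ mesons together produce 19 axions per $B^\pm\to K^\pm a$ decay. The momentum window corresponds to $m_{X_s}\lesssim2.6$~GeV, and by analogy with $B\to X_s\gamma$ we take it to keep 80\%. We assign 70\% to the material veto and pointing together. The factor that enters Eq.~\eqref{eq:NS} is then $\epsilon=19\times0.8\times0.7\times0.020=0.21$.

\subsubsection{Projected bounds}
We use Eq.~\eqref{eq:NS} with $r_0=0.5$~cm and $N_*=4.2$. The outer cut at 15~cm has no effect, because $\lambda<1.5$~cm throughout the excluded ranges. For $\kappa=1$ these ranges are 14--29, 13--31 and 16--31~TeV at $m_a=1.05$, 1.10 and 1.20~GeV.

For comparison, consider a prompt $B\to Ka(\eta\pi^+\pi^-)$ search with $\eta\to\gamma\gamma$. The $K^\pm$ and $K_S$ samples of Ref.~\cite{etap}, with purities of 77\% and 79\%, give $\epsilon=0.147$ and $N_B=6.4\times10^4$. The condition $N_S>2\sqrt{N_B}$ then gives $f_a<3$~TeV, in line with Ref.~\cite{Chak}.

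The inclusive windows lie up to ten times higher, but they are fragile. They close if $\Gamma_aN_*/(\kappa\epsilon)$ grows by a factor of 1.3--1.5, and they are absent for $\kappa=0.2$. The $a_0(980)$ and the excited $\eta$ states, which Eq.~\eqref{eq:pole} omits, could raise the width by more than that factor. Conversely, a constant $\eta\pi\pi$ amplitude would give 6--28~TeV at 1.10~GeV.

\section{Discussion and summary}
Between 0.80 and 0.92~GeV, $a\to\pi^+\pi^-\gamma$ is a better displaced signature of the heavy QCD axion than $a\to3\pi$. With the production rate and detector model of Ref.~\cite{Bert}, it raises the reach in $f_a$ by a factor of about 2--4 at 0.80--0.85~GeV. At 0.90~GeV and a UV scale of 10~TeV it reaches 22--29~TeV, depending on the background, in a region that the $3\pi$ search misses. Data already recorded are sensitive to several TeV.

These results are projections. They inherit from Ref.~\cite{Bert} the assumed DV rejection of $10^5$, which only the experiment can confirm. The inclusive result above the $\eta'$ mass is less secure, since both its background and the axion width are estimates.

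We have not improved the projections below 0.8~GeV. There the $3\pi$ and $\gamma\gamma$ searches of Ref.~\cite{Bert} still apply, and the former also exceeds 20~TeV in a narrow band around $m_\eta$. From 0.9~GeV upward, a gap remains between the prompt and displaced ranges. Closing it would require control of charm backgrounds at millimeter distances.

Finally, we have not recomputed the beam-dump bounds~\cite{NA62,Ovch} with our widths. They may overlap the upper parts of the ranges at 0.80 and 0.85~GeV, where $c\tau$ reaches tens of centimeters. From 0.90~GeV upward our ranges have $c\tau\lesssim5$~cm. A 100-GeV axion with such a lifetime survives the roughly 80~m to the NA62 decay volume with a probability of at most about $10^{-6}$. Belle~II thus probes lifetimes that are difficult to reach behind a dump.

\end{document}
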